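\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\PP{\mathbb P}
\newcommand\fa{\mathfrak a}
\newcommand\depth{\operatorname{depth}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Quot{\operatorname{Quot}}
\newcommand\betti[4]{\begin{array}{|c|*{#1}{c}|}\hline & #2\\ \hline
  1 & #3\\ 2 & #4\\ \hline\end{array}}

\begin{document}

\title[Almost minimal degree in small codimension]
{On Betti diagrams of varieties of almost minimal degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brodmann and Schenzel determined the Betti diagrams and the dimensions of the
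projective varieties $X$ with $\deg X=\codim X+2$ and $\codim X\le 4$. We give
a short proof of their classification, including the existence statements, in
arbitrary characteristic. Projection from a smooth point and two-rowed matrices
of linear forms take the place of the structure theory of these varieties, of
Fujita's classification, and of machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of any characteristic. By a variety
$X\subset\PP^r$ we mean an integral closed subscheme of positive dimension which
spans $\PP^r$. Its degree is at least $\codim X+1$. One says that $X$ has
{\sl minimal degree} if this bound is attained, and {\sl almost minimal degree}
if $\deg X=\codim X+2$.

Hoa, St\"uckrad and Vogel \cite{HSV} asked for the minimal free resolutions of
varieties of almost minimal degree. Nagel \cite{Na} found the Betti numbers in
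codimension two. Brodmann and Schenzel \cite{BS1} settled the codimensions up to
four, with sharp bounds on the dimension. Their proof rests on the structure
theory of \cite{BS2}, where deficiency modules and the endomorphism ring of the
canonical module serve to exhibit $X$ as a projection. It also needs Fujita's
classification of possibly singular Del Pezzo varieties \cite{Fu}, a separate
study of the cubic generators, and computations with {\sc Singular}. Later work
describes the projections more closely: see \cite{P1} for curves, and
\cite{P2}, \cite{BP}, \cite{BPS} for secant loci and depth. For the fact that a
given $X$ of higher dimension is a projection, this work refers back to
\cite{BS2} or \cite{Fu}.

The purpose of this note is to prove the results of \cite{BS1} from classical
facts alone. Three observations account for the simplification.
\begin{itemize}
\item If $X$ is not arithmetically Cohen-Macaulay, repeated projection from
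smooth points leads to a cubic $ax^2+bxy+ey^2=0$. Adjoining $ax/y$ to the
coordinate ring of $X$ gives a variety of minimal degree (Lemma \ref{lift}).
\item If $X$ is arithmetically Cohen-Macaulay and not a cone, its projection
from a smooth point has the same two properties (Lemma \ref{inner}). The bound
$\dim X\le4$ in codimension four then follows because the Grassmannian $G(2,5)$
contains no $\PP^4$.
\item In the one case with two possible diagrams, the undetermined syzygies are
the columns of a $1$-generic matrix, and the codimension bounds their number
(Lemma \ref{two}). This also allows us to check the examples by hand.
\end{itemize}

The other steps are known, and we include their short proofs. The exact sequence
of Lemma \ref{outer} and the scroll $Y$ of Lemma \ref{scroll} are due to
\cite{BS2}; we derive the former as in \cite[Theorem 3.1]{P2}. The comparison of
the syzygies of $X$ and $Y$ comes from \cite{Na} and \cite{BS2}, and a formula
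for the depth in terms of the rank of a matrix is given in \cite{BPS}.
Projection from points of $X$ is a device which goes back to Del Pezzo. Its
effect on quadrics and depth is studied in general by Han and Kwak \cite{HK}.
Recovering $X$ from a linear divisor in its projection is the idea of
Kustin-Miller unprojection (cf.\ \cite{BKR}).

\section{Main Results}

Let $X\subset\PP^r$ be a variety of almost minimal degree, with ideal
$I_X\subset S=K[x_0,\dots,x_r]$ and coordinate ring $A=A_X=S/I_X$. We put
\[
d=\dim X,\qquad c=\codim X,\qquad q=\dim A-\depth A .
\]
The number $q$ is the codepth. It vanishes precisely when $X$ is arithmetically
Cohen-Macaulay (ACM), and $q\le d$ because $A$ is a domain. Column $i\ge1$ of a
Betti diagram lists the numbers
\[
u_i=\dim_K\Tor_i^S(A,K)_{i+1},\qquad v_i=\dim_K\Tor_i^S(A,K)_{i+2}
\]
in rows $1$ and $2$. Betti numbers with $i\ge1$ which are not displayed are zero.
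The following four statements are those of \cite[Section 2]{BS1}.

\begin{theorem}\label{T2} $(c=2)$ A variety $X$ of degree $4$ and codimension
$2$, other than a cone, satisfies one of the following.
\begin{itemize}
\item[(a)] $X$ is a complete intersection of two quadrics.
\item[(b)] $q=1$, $d\le4$, and the Betti diagram is
\[
\betti{3}{1&2&3}{1&0&0}{3&4&1}\;.
\]
\item[(c)] $X$ is the projection of the Veronese surface in $\PP^5$ from a point
outside its secant variety, and the Betti diagram is
\[
\betti{4}{1&2&3&4}{0&0&0&0}{7&10&5&1}\;.
\]
\end{itemize}
Case {\rm(b)} occurs for each $d$ with $1\le d\le4$.
\end{theorem}

\begin{theorem}\label{T3} $(c=3)$ A variety $X$ of degree $5$ and codimension
$3$, other than a cone, satisfies one of the following.
\begin{itemize}
\item[(a)] $q=0$, $d\le6$, and $I_X$ is generated by the five $4\times4$
Pfaffians of an alternating $5\times5$ matrix of linear forms. The
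Buchsbaum-Eisenbud complex is its minimal free resolution.
\item[(b)] $q=1$, $d\le4$, and the Betti diagram is
\[
\betti{4}{1&2&3&4}{4&2&0&0}{1&6&5&1}\;.
\]
\item[(c)] $q=2$, $d\le5$, and the Betti diagram is
\[
\betti{5}{1&2&3&4&5}{3&2&0&0&0}{6&16&15&6&1}\;.
\]
\end{itemize}
Each case occurs in every dimension from $\max\{1,q\}$ up to the stated bound.
\end{theorem}

In codimension four the codepth no longer determines the diagram.

\begin{theorem}\label{T4} $(c=4)$ A variety $X$ of degree $6$ and codimension
$4$, other than a cone, satisfies one of the following.
\begin{itemize}
\item[(a)] $A$ is Gorenstein, $d\le4$, and the minimal free resolution is
\[
0\to S(-6)\to S(-4)^9\to S(-3)^{16}\to S(-2)^9\to I_X\to0 .
\]
\item[(b)] $q=1$, $d\le4$, and the Betti diagram is
\[
\betti{5}{1&2&3&4&5}{8&12&3&0&0}{1&4&10&6&1}
\quad\text{or}\quad
\betti{5}{1&2&3&4&5}{8&11&3&0&0}{0&4&10&6&1}\;.
\]
\item[(c)] $q=2$, $d\le5$, and the Betti diagram is
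\[
\betti{6}{1&2&3&4&5&6}{7&8&3&0&0&0}{3&19&30&21&7&1}\;.
\]
\item[(d)] $q=3$, $d\le6$, and the Betti diagram is
\[
\betti{7}{1&2&3&4&5&6&7}{6&8&3&0&0&0&0}{10&40&65&56&28&8&1}\;.
\]
\end{itemize}
Each case, and in {\rm(b)} each of the two diagrams, occurs in every dimension
from $\max\{1,q\}$ up to the stated bound.
\end{theorem}

The last statement has no upper bound on the codimension among its hypotheses.

\begin{corollary}\label{C} Let $X$ be of almost minimal degree and not a cone.
If $c\ge3$ and $d>c+2$, then $c=3$ and $X$ is an arithmetically Gorenstein
Pfaffian variety as in Theorem \ref{T3} {\rm(a)}.
\end{corollary}

\section{The Proofs}

We use freely Bertini's theorems for hyperplane sections \cite{J}, the theorems
of Riemann-Roch and Clifford, and the fact that elliptic normal curves are ACM
\cite[Chapter 6]{E}. We identify $A_1$ with $S_1$. Recall that $X$ is a cone
with vertex $v$ if and only if $A$ is a polynomial ring $R[s]$, where $s\in A_1$
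and $R$ is generated by the linear forms vanishing at $v$. The remaining
prerequisites are as follows.

\begin{remark}\label{facts}
A) (Minimal degree, cf.\ \cite{EH}.) The coordinate ring of a variety of minimal
degree is normal and Cohen-Macaulay. If the variety has codimension at least two
and is not a cone, it is the Veronese surface in $\PP^5$ or a smooth scroll
$S(a_1,\dots,a_m)$, with all $a_j\ge1$. This scroll has dimension $m$ and degree
$\sum a_j$. Its ideal is generated by the $2\times2$ minors of the matrix made
of the blocks
\[
\begin{pmatrix} z_{j0}&\cdots&z_{j,a_j-1}\\ z_{j1}&\cdots&z_{j,a_j}\end{pmatrix},
\qquad j=1,\dots,m .
\]

B) (Two-rowed matrices, cf.\ \cite[Chapter 6 and Appendix 2]{E}.) A $2\times n$
matrix of linear forms, $n\ge2$, is {\sl $1$-generic} if every non-trivial
$K$-linear combination of its rows has linearly independent entries. The
matrices in A) are examples. The minors of a $1$-generic matrix generate a prime
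ideal of height $n-1$. Hence the Eagon-Northcott and Buchsbaum-Rim complexes are
exact. The first says that the ideal has a linear resolution with Betti numbers
$i\binom n{i+1}$, $i\ge1$. In particular the $\binom n2$ minors are linearly
independent. The second says that the columns satisfy no non-trivial relation
with linear forms as coefficients.

Such matrices arise in the following way. Let $V$ be a variety, let
$y_1,\dots,y_n$ be independent linear forms, and let
$\varphi\in\Quot(A_V)\setminus K$ be such that all $\varphi y_i$ lie in
$(A_V)_1$. Then
\begin{equation}\label{phi}
\begin{pmatrix} y_1&\cdots&y_n\\ \varphi y_1&\cdots&\varphi y_n\end{pmatrix}
\end{equation}
is $1$-generic, since $A_V$ is a domain, and its minors vanish on $V$.

C) (Gorenstein rings.) A standard graded Cohen-Macaulay domain with symmetric
$h$-vector is Gorenstein \cite[Theorem 4.4]{St}. For a homogeneous Gorenstein
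ideal of height three in $S$, the middle map of the minimal free resolution can
be given by an alternating matrix whose submaximal Pfaffians generate the ideal
\cite{BE}.

D) (Projection from a smooth point.) Let $X$ be of almost minimal degree with
$c\ge2$, and let $\pi\colon X\dashrightarrow X'\subset\PP^{r-1}$ be the
projection from a smooth point $x\in X$. As $X$ is not linear, $x$ is not a
vertex. So $\pi$ is generically finite and $\deg\pi\cdot\deg X'=c+1$. Since
$\deg X'\ge c\ge2$, the map $\pi$ is birational, and $X'$ is of almost minimal
degree and codimension $c-1$. Its coordinate ring $A'\subset A$ is generated by
the linear forms vanishing at $x$.
\end{remark}

We begin with the resolution in the ACM case, which is well known
(cf.\ \cite{HSV}, \cite{Na}).

\begin{lemma}\label{acm} Let $X$ be ACM and of almost minimal degree, with
$c\ge2$. Then $A$ is Gorenstein, with minimal free resolution
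\[
0\to S(-c-2)\to S(-c)^{u_{c-1}}\to\dots\to S(-2)^{u_1}\to S .
\]
For $1\le i<c$ the number $(-1)^iu_i$ is the coefficient of $\lambda^{i+1}$ in
$(1+c\lambda+\lambda^2)(1-\lambda)^c$.
\end{lemma}

\begin{proof}
An Artinian reduction of $A$ has length $c+2$ and embedding dimension $c$, so
the $h$-vector is $(1,c,1)$. Thus $A$ is Gorenstein of regularity two. The
resolution is self-dual, whence $v_i=\dim_K\Tor^S_{c-i}(A,K)_{c-i}=0$ for $i<c$.
The Hilbert series now gives the $u_i$.
\end{proof}

Next we show that all other varieties of almost minimal degree are projections.

\begin{lemma}\label{lift} Let $X\subset\PP^r$ be of almost minimal degree and
not ACM. Then $X$ is the projection of a variety of minimal degree
$Z\subset\PP^{r+1}$ from a point $p\notin Z$.
\end{lemma}

\begin{proof}
{\em Step 1: the general curve section of $X$ is rational.} Let
$X=X_d\supset\dots\supset X_1$ be successive general hyperplane sections. The
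curve $X_1\subset\PP^{c+1}$ is integral and non-degenerate. On its normalization
the hyperplane bundle has degree $c+2$ and at least $c+2$ independent sections.
Suppose the genus is positive. By Riemann-Roch and Clifford the genus is one and
the linear system is complete. So $X_1$ is an elliptic normal curve, hence ACM.

If $X_{k-1}$ is ACM, $k\ge2$, the restriction sequence shows that
$H^1(\mathcal I_{X_k}(m-1))\to H^1(\mathcal I_{X_k}(m))$ is onto for all $m$.
These groups vanish for $m\le0$, as $X_k$ is integral, and so for all $m$.
Therefore $A_{X_{k-1}}$ is the quotient of $A_{X_k}$ by a linear form, and $X_k$
is ACM. By induction $X$ is ACM, a contradiction.

{\em Step 2: if $X$ is any variety of almost minimal degree whose general curve
section is rational, then some $w\in\Quot(A)\setminus A$ is homogeneous of
degree one and integral over $A$.} We use induction on $c\ge1$.

For $c=1$, the variety $X$ is a cubic hypersurface $F=0$ whose general plane
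section is singular. By Bertini, the singular locus of $X$ has a component of
dimension $d-1$. This component has degree one, because an integral plane cubic
has at most one singular point. So it is a linear space $x=y=0$, and
\[
F=ax^2+bxy+ey^2
\]
with linear forms $a,b,e$. The element $w=ax/y$ of $\Quot(A)$ satisfies
$w^2+bw+ae=0$. If $w$ were a linear form, then $ax=wy$ would hold in $S$, since
$I_X$ contains no quadric. Then $y$ would divide $a$, and hence $F$, which is
impossible.

Let $c\ge2$. Let $U$ be a dense open set of $(c+1)$-planes which cut $X$ in
integral rational curves. Choose a smooth point $x$ of $X$ on a member of $U$
and project from it, as in Remark \ref{facts} D). A general $c$-plane
$\Lambda'\subset\PP^{r-1}$ corresponds to a general $(c+1)$-plane $\Lambda$
through $x$, and $\Lambda\in U$ since $U$ is open. The integral curve
$X'\cap\Lambda'$ meets the open set over which $\pi$ is an isomorphism, so it is
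birational to $X\cap\Lambda$. By induction there is an element $w\notin A'$ of
degree one in $\Quot(A')$, with an equation
\[
w^m+a_1w^{m-1}+\dots+a_m=0,\qquad a_i\in A'_i .
\]
All $a_i$ vanish at $x$. If $w$ were in $A_1$, it would therefore vanish at $x$
and lie in $A'_1$. Hence $w\notin A$.

{\em Step 3.} The ring $A[w]$ is the coordinate ring of a variety
$Z\subset\PP^{r+1}$. It is finite and birational over $A$. So $Z$ has codimension
$c+1$ and degree $c+2$, and it misses the point $p$ given by
$x_0=\dots=x_r=0$.
\end{proof}

Conversely, let $Z\subset\PP^{r+1}$ be any variety of minimal degree, of
dimension $d$ and codimension $c+1\ge3$. Let $X\subset\PP^r$ be its projection
from a point $p\notin Z$. Thus $S_1$ is the space of linear forms vanishing at
$p$. Choose a linear form $w$ with $w(p)=1$. The ring $B=A_Z=A[w]$ is a finite
$S$-module.

\begin{lemma}\label{outer} In this situation $X$ is of almost minimal degree,
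and it is a cone if and only if $Z$ is a cone. There is an exact sequence
\[
0\to A\to B\to(S/J)(-1)\to0,
\]
where $J=\{g\in S: gw\in A\}$ is generated by $c+q+1$ independent linear forms.
The Betti diagram of $X$ is confined to rows $1$ and $2$, and with $v_0=0$ we have
\begin{equation}\label{diff}
u_i-v_{i-1}=(c+1)\binom ci-\binom c{i+1}-\binom{c+q+1}i\qquad(i\ge1).
\end{equation}
\end{lemma}

\begin{proof}
The $S$-module $B$ is Cohen-Macaulay of projective dimension $c$. Modulo $d+1$
general elements of $S_1$ it has length $c+2$, hence Hilbert function $(1,c+1)$.
So it has regularity one and is generated by $1$ and $w$. These satisfy no
relation of degree one. Therefore $\Tor_i^S(B,K)$ is concentrated in degree $i+1$
for $i\ge1$. The case $i=1$ shows that $B/A\cong(S/J)(-1)$ with $J$ generated by
linear forms, say by $n$ independent ones.

Since $I_X\subset J$, the linear space defined by $J$ lies in $X$. As $X$ is not
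linear, $n>c$, and $B/A$ is a torsion $A$-module. Thus $Z\to X$ is birational,
$\deg X=c+2$, and $B$ is the normalization of $A$. A vertex of $Z$ projects to a
vertex of $X$. Conversely, if $A=R[s]$ is a polynomial ring, then
$B=\overline R[s]$, where $\overline R$ is the normalization of $R$. So $Z$ is a
cone if $X$ is.

The Koszul complex resolves $S/J$. By the long exact sequence, $\Tor_i^S(A,K)$
lies in degrees $i+1$ and $i+2$ for $i\ge1$. As $n>c$, the same sequence shows
that $A$ has projective dimension $n-1$. Hence $n=c+q+1$ by the
Auslander-Buchsbaum formula. Finally, the Hilbert series of $A$, multiplied by
$(1-\lambda)^{r+1}$, is
\[
(1+(c+1)\lambda)(1-\lambda)^c-\lambda(1-\lambda)^n .
\]
The coefficient of $\lambda^{i+1}$ gives \eqref{diff}.
\end{proof}

By Lemmas \ref{acm}, \ref{lift} and \ref{outer}, every variety of almost minimal
degree with $c\ge2$, whether a cone or not, satisfies
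\begin{equation}\label{quad}
u_1=\dim_K(I_X)_2=\binom{c+1}2-q-1 .
\end{equation}
This count is all we need in order to control the dimension in the ACM case.

\begin{lemma}\label{inner} Let $X$ be of almost minimal degree, ACM and not a
cone, with $c\ge3$. Then its projection $X'$ from a smooth point is ACM, is not
a cone, and contains a linear space of dimension $d-1$.
\end{lemma}

\begin{proof}
Let the point be $x=(1:0:\dots:0)$, and let the linear forms $y_1,\dots,y_c$
define the tangent space of $X$ at $x$. They also define a $(d-1)$-plane
$E\subset\PP^{r-1}$. It lies in $X'$, being the image of the exceptional divisor
of the blow-up of $X$ at $x$.

Each quadric in $I_X$ has the form $x_0\ell-g$ with
$\ell\in\langle y_1,\dots,y_c\rangle$ and $g\in K[x_1,\dots,x_r]$. Those with
$\ell=0$ are the quadrics in $I_{X'}$. By \eqref{quad}, the forms $\ell$ which
occur make up a space of dimension $c+q'$, where $q'$ is the codepth of $X'$.
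Hence $q'=0$, and
\[
x_0y_i\in A'_2\qquad(i=1,\dots,c).
\]

Suppose $X'$ is a cone with vertex $v$, and write $A'=R[s]$ accordingly. We have
$v\in E$, for otherwise $X'$ would be the $d$-plane spanned by $v$ and $E$. So
all $y_i$ lie in $R$. Expanding the elements $x_0y_i$ in powers of $s$, we find
\[
x_0=\varphi_0+\varphi_1s+\varphi_2s^2,\qquad
\varphi_k\in\Quot(R),\quad \varphi_ky_i\in R_{2-k}\ \text{ for all }i,k .
\]
As $\varphi_2y_1$ and $\varphi_2y_2$ are constants and $y_1,y_2$ are independent,
$\varphi_2=0$. If $\varphi_1\notin K$, the matrix \eqref{phi} with
$\varphi=\varphi_1$ gives $\binom c2$ independent quadrics in $I_{X'}$, one more
than \eqref{quad} allows. So $\varphi_1\in K$, and $\varphi_0=x_0-\varphi_1s$ is
a linear form. Now $A=R[\varphi_0][s]$, and $s$ is transcendental over
$R[\varphi_0]\subset\Quot(R)$. Thus $X$ is a cone, a contradiction.
\end{proof}

We return to the situation of Lemma \ref{outer} and assume that $Z$ is a smooth
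scroll. Its $2\times(c+2)$ matrix has rank two at $p$. After column operations,
its value at $p$ is the unit matrix followed by $c$ zero columns. Taking the
upper left entry as $w$, we obtain
\begin{equation}\label{M}
M=\left(\begin{array}{cc|ccc}
w&\alpha&y_1&\cdots&y_c\\
\beta&w+\gamma&y'_1&\cdots&y'_c
\end{array}\right),\qquad \alpha,\beta,\gamma,y_j,y'_j\in S_1 .
\end{equation}
The last $c$ columns form a $1$-generic matrix $N$. Its minors define a variety
$Y\subset\PP^r$ of codimension $c-1$ which contains $X$. Put
\[
\fa=I_X/I_Y\subset A_Y,\qquad \kappa_i=\dim_K\Tor^S_{i-1}(\fa,K)_{i+1}.
\]
So $\kappa_1$ counts the quadrics in $\fa$, $\kappa_2$ the linear relations among
them, $\kappa_3$ the linear relations among those, and so on. If one $\kappa_i$
vanishes, so do all later ones.

\begin{lemma}\label{scroll} With this notation the following hold.
\begin{itemize}
\item[(a)] The entries of $N$ span a space of dimension $c+q+1$.
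\item[(b)] $q\le c-1$ and $d\le q+3$.
\item[(c)] $u_i=i\binom c{i+1}+\kappa_i$ for $i\ge1$, and $\kappa_1=c-q-1$. If
$\kappa_1\le1$, then $\kappa_i=0$ for all $i\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A form $\ell\in S_1$ lies in $J$ if and only if $w\ell-g$ is a $K$-linear
combination of minors of $M$ for some $g\in S_2$. The minors involving $w$ are
\begin{equation}\label{minors}
w(w+\gamma)-\alpha\beta,\qquad wy'_j-\beta y_j,\qquad (w+\gamma)y_j-\alpha y'_j .
\end{equation}
The first cannot take part, as it alone contains $w^2$. So $J_1$ is spanned by
the $y_j$ and $y'_j$, and Lemma \ref{outer} applies.

(b) The matrix $N$ has $2c$ entries, so $c+q+1\le2c$. The entries of $M$ span
$S_1\oplus Kw$, so $S_1$ is spanned by $J_1$ and $\alpha,\beta,\gamma$. This gives
$c+d+1\le(c+q+1)+3$.

(c) Apply $\Tor^S(-,K)$ to $0\to I_Y\to I_X\to\fa\to0$ in degree $i+1$. We have
$\Tor_i^S(\fa,K)_{i+1}=0$, as $\fa$ is zero in degrees below two, and
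$\Tor_{i-2}^S(I_Y,K)_{i+1}=0$, as $I_Y$ has a linear resolution. With Remark
\ref{facts} B) this yields the formula for $u_i$, and then \eqref{quad} gives
$\kappa_1$. A single non-zero quadric in the domain $A_Y$ is killed by no
non-zero linear form, so $\kappa_1\le1$ implies $\kappa_2=0$.
\end{proof}

\noindent{\em Proofs of the main results.} The existence statements are proved in
Section 4. Let $X$ be of almost minimal degree and not a cone, with $c\ge2$.

Suppose first that $X$ is ACM. For $c=2,3,4$, Lemma \ref{acm} gives
$(u_1,\dots,u_{c-1})=(2)$, $(5,5)$, $(9,16,9)$ respectively. This proves Theorem
\ref{T2} (a) and the resolution in Theorem \ref{T4} (a). For $c=3$, Remark
\ref{facts} C) provides the alternating $5\times5$ matrix of linear forms. Its
ten entries above the diagonal span $S_1$, because $X$ is not a cone. They
therefore embed $\PP^r$ linearly in $\PP^9$, and $X$ in the Grassmannian $G(2,5)$
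of lines in $\PP^4$. In particular $d=r-3\le6$.

If $c\ge4$, we apply Lemma \ref{inner} until we reach codimension three. By what
we have just seen, $G(2,5)$ then contains a linear space of dimension $d-1$. The
lines parametrized by such a space meet pairwise, so they pass through one point
or lie in one plane. Hence $d-1\le3$, that is, $d\le4$.

Now suppose that $X$ is not ACM. By Lemmas \ref{lift} and \ref{outer}, $X$ is a
projection of a variety $Z$ which is the Veronese surface or a smooth scroll. By
\eqref{diff}, the first row of the Betti diagram determines the second.

If $Z$ is the Veronese surface, then $c=d=2$ and $q\in\{1,2\}$. We have
$u_1=2-q\le1$, and hence $u_i=0$ for $i\ge2$. This gives the diagrams in Theorem
\ref{T2} (b) and (c). Moreover, $q=2$ means $J_1=S_1$. This says that $Z\to X$ is
an isomorphism, or equivalently that $p$ is outside the secant variety.

If $Z$ is a scroll, Lemma \ref{scroll} (b) gives $1\le q\le c-1$ and $d\le q+3$.
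These are the asserted bounds. Part (c) of that lemma and \eqref{diff} give the
following values.
\[
\begin{array}{cc|l|l}
c&q&u_1,u_2,\dots&v_1,v_2,\dots\\ \hline
2&1&1&3,\ 4,\ 1\\
3&1&4,\ 2&1,\ 6,\ 5,\ 1\\
3&2&3,\ 2&6,\ 16,\ 15,\ 6,\ 1\\
4&1&8,\ 8+\kappa_2,\ 3&\kappa_2-3,\ 4,\ 10,\ 6,\ 1\\
4&2&7,\ 8,\ 3&3,\ 19,\ 30,\ 21,\ 7,\ 1\\
4&3&6,\ 8,\ 3&10,\ 40,\ 65,\ 56,\ 28,\ 8,\ 1
\end{array}
\]
Here $\kappa_1\le1$ in every line except $(c,q)=(4,1)$. In that line we use Lemma
\ref{two} below, which says that $\kappa_3=0$ and $\kappa_2\in\{3,4\}$. This
establishes the lists in all three theorems.

Finally, let $c\ge3$ and $d>c+2$. If $X$ were not ACM, then $Z$ would be a scroll
and $d\le q+3\le c+2$. So $X$ is ACM. As $d>4$, we must have $c=3$. This proves
Corollary \ref{C}. \qed

\medskip
It remains to treat the case $(c,q)=(4,1)$, in which $\kappa_1=2$.

\begin{lemma}\label{two} In Lemma \ref{scroll} let $c=4$ and $q=1$. Let $Q,Q'$ be
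a basis of $\fa_2$, and put $\varphi=Q'/Q\in\Quot(A_Y)$ and
$W=\{\ell\in S_1:\varphi\ell\in(A_Y)_1\}$. Then
\[
\kappa_2=\dim_KW\in\{3,4\}\qquad\text{and}\qquad\kappa_3=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{diff} we have $u_2-v_1=11$, so $\kappa_2=v_1+3\ge3$. The linear
relations between $Q'$ and $Q$ are the equations $\ell Q'=(\varphi\ell)Q$ with
$\ell\in W$. So $\kappa_2=\dim_KW$. Up to the sign of one row, a basis of these
relations forms the columns of a matrix \eqref{phi}, with $\varphi\notin K$. Now
use Remark \ref{facts} B). The minors of this matrix vanish on $Y$, so
$\kappa_2-1\le\codim Y=3$. Its columns have no linear relation, so $\kappa_3=0$.
\end{proof}

\section{Examples}

We now realize every case in every admissible dimension, starting with the ACM
varieties.

\begin{example}
The Grassmannian $G(2,5)\subset\PP^9$ and the Segre variety
$\PP^2\times\PP^2\subset\PP^8$ are smooth and ACM, of degrees $5$ and $6$ and
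dimensions $6$ and $4$. Their general linear sections of positive dimension are
smooth and ACM as well, and in particular are not cones. This covers Theorems
\ref{T3} (a) and \ref{T4} (a).
\end{example}

The other examples are obtained by prescribing the matrix \eqref{M}.

\begin{example}\label{all}
Let $1\le q\le c-1$, and choose positive integers with $b_0+\dots+b_q=c$. Let $N$
be the matrix of $S(b_0,\dots,b_q)$, in the $c+q+1$ variables $z_{jk}$ with
$0\le j\le q$ and $0\le k\le b_j$. Complete it to a matrix \eqref{M} in one of the
following four ways, where each $*$ stands for a new variable.
\[
\begin{array}{ccc|l|c}
\alpha&\beta&\gamma&\quad Z&d\\ \hline
{*}&{*}&{*}&S(1,1,b_0,\dots,b_q)&q+3\\
{*}&{*}&0&S(2,b_0,\dots,b_q)&q+2\\
{*}&z_{00}&0&S(b_0+2,b_1,\dots,b_q)&q+1\\
z_{1b_1}&z_{00}&0&S(b_0+b_1+2,b_2,\dots,b_q)&q
\end{array}
\]
Up to the order of the columns, $M$ is the matrix of the indicated smooth scroll
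$Z$. Let $p$ be the point where $w=1$ and all other variables vanish. Then $M(p)$
has rank two, so $p\notin Z$. By Lemma \ref{outer}, the projection of $Z$ from $p$
is of almost minimal degree and codimension $c$, and is not a cone. By Lemma
\ref{scroll} (a) its codepth is $q$. Thus every $d$ with $q\le d\le q+3$ occurs.
\end{example}

Lastly we separate the two diagrams of Theorem \ref{T4} (b).

\begin{example}\label{both}
Take $c=4$ and $q=1$ in Example \ref{all}, with any of the four choices of
$\alpha,\beta,\gamma$. In $\Quot(A_Y)$ we have $z_{jk}=z_{j0}t^k$, where
$t,z_{00},z_{10}$ and the new variables are algebraically independent. For
$0<k<b_j$, the minors \eqref{minors} give $wz_{jk}=\beta z_{j,k-1}$ and
$(w+\gamma)z_{jk}=\alpha z_{j,k+1}$ on $Z$. Eliminating $w$, we see that $\fa$
contains
\[
\beta z_{j,k-1}+\gamma z_{jk}-\alpha z_{j,k+1}=z_{j,k-1}f,
\qquad\text{where } f=\beta+\gamma t-\alpha t^2\ne0 .
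\]
There are two such quadrics. They are independent, so they form a basis of
$\fa_2$, and we apply Lemma \ref{two}.

For $(b_0,b_1)=(3,1)$ the basis is $z_{00}f,\ z_{01}f$, so $\varphi=t$. Then $W$
contains the four entries of the first row of $N$. Hence $\kappa_2=4$, which is
the first diagram.

For $(b_0,b_1)=(2,2)$ the basis is $z_{00}f,\ z_{10}f$, so
$\varphi=z_{10}/z_{00}$. The variables of $S$ are distinct monomials in
algebraically independent elements, and $\varphi$ is a Laurent monomial. So $W$
is spanned by those variables which $\varphi$ carries to variables, namely
$z_{00},z_{01},z_{02}$. Hence $\kappa_2=3$, which is the second diagram.

Both diagrams therefore occur for $d=1,2,3,4$. This completes the proofs of
Theorems \ref{T2}, \ref{T3} and \ref{T4}.
\end{example}

\begin{remark}
For $d=1$, Example \ref{both} gives the two monomial sextic curves in $\PP^5$
whose resolutions are recorded by Nagel \cite{Na}.
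\end{remark}

\end{document}
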